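\documentclass[prb,twocolumn,floatfix,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vp}{\bm{\rho}}
\newcommand{\vt}{\bm{\tau}}

\begin{document}
\title{Field-doping of C$_{60}$ monolayers:
Optimal gates and vanishing Stark splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrli, Koch, and Sigrist found that in a C$_{60}$ layer charged by a flat gate the homogeneous and the quadrupole field cooperate in splitting the level that holds the carriers, which limits doping to about two carriers per molecule. We extend their two-multipole theory to arbitrary distributions of counter-charge and minimize the splitting analytically. For counter-charge kept at least a distance $d$ from the plane of the molecular centers, ordered or not, we prove a sharp lower bound on the mean quadrupole field. It yields the exact minimum of the splitting over all single and double gates that preserve the translations and the three- or fourfold axes of the layer. The splitting can be removed at all fillings if and only if $d\le0.291\,b$ for a (111) layer and $d\le0.317\,b$ for a (001) layer, where $b$ is the intermolecular distance. It then vanishes for electrons and holes and for every molecular orientation. We also give an arrangement on interstitial sites that cancels all applied multipoles through $l=5$. The doping limit is thus a property of the gate and not of the molecule.
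\end{abstract}
\maketitle

\section{Motivation}

The alkali-doped fullerenes owe their metallic state to orbital degeneracy,\cite{GKM} and a splitting of the molecular levels drives them towards a Mott insulator.\cite{Manini} It is therefore important to know whether C$_{60}$ can be charged electrostatically with its degeneracy intact. At high doping the charge in a field-effect device resides in a single layer.\cite{WPR} Wehrli, Koch, and Sigrist\cite{WKS} (WKS) showed that a molecule in this layer feels mainly a screened homogeneous field and a quadrupole field. In the level that receives the carriers, the $T_{1u}$ LUMO for electrons or the $H_u$ HOMO for holes, the two splittings add. Their sum is comparable to the band width at about two carriers per molecule.\cite{WKS,KGWS}

Later calculations treated the isolated molecule in a homogeneous field at low-symmetry orientations.\cite{Tuchin} The splitting caused by alkali vacancies has been studied for the bulk compounds.\cite{vacancies} Meanwhile the gates have changed. Ionic liquids induce up to 1.7 electrons per molecule in C$_{60}$, with transport that depends strongly on the size of the cation,\cite{He} and thin semiconductors have been ion-gated from both sides.\cite{Domaretskiy} The analysis of WKS, made for a single flat gate, covers neither situation. Here we ask how small the splitting can be made by the choice of gate.

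For a first orientation, consider a layer with charge $q$ per molecule. The homogeneous field is removed by dividing the counter-charge equally between the two sides. This leaves the quadrupole field untouched, since it comes from the charged neighbors and a uniform sheet has no field gradient. To compensate it, the counter-charge must be modulated with the period of the lattice. The field of such a modulation decays over only about $1.5$~\AA, and its amplitude is limited because the counter-charge has a definite sign and a fixed total. One thus expects a critical distance, beyond which compensation is impossible. We determine this distance and the best gate at every larger distance.

We use the model of WKS. The carriers are represented by a monopole on each site, the molecules respond like neutral C$_{60}$, and the splitting is taken to second order in the $l=1$ and to first order in the $l=2$ field. All molecular parameters, including the relative sign of the two splittings, are theirs. The new step is the optimization over gates.

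The paper is organized as follows. Section~\ref{sec:split} expresses the splitting in a general field in a form independent of the molecular orientation. Section~\ref{sec:layer} bounds the self-consistent fields for arbitrary gates, and section~\ref{sec:min} derives the minimal splitting. Higher multipoles are treated in section~\ref{sec:higher}, and section~\ref{sec:concl} contains the conclusions. The central inequality is proved in appendix~\ref{app:proof}. The lattice sums are evaluated in appendix~\ref{app:sums}.

\section{Level splitting in a general field}\label{sec:split}

As in Ref.~\onlinecite{WKS}, we expand the potential acting on a molecule as $\sum V_{lm}R^*_{lm}(\vr)$, with $R_{l0}=r^lP_l(\cos\theta)$ and $z$ normal to the layer. A charge $Q$ at $\vr$ contributes $Q\,P_l(\cos\theta)/r^{l+1}$ to $V_{l0}$. The terms with $l=1,2$ are $-\mathbf E\cdot\vr+\frac12\vr\cdot\Phi\,\vr$, where $\Phi$ is symmetric and traceless, $V_{10}=-E_z$, and $V_{20}=\Phi_{zz}/2$.

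Let $n$ be the number of carriers per molecule. We measure the screened fields in units of their values for a single flat gate at $z>0$ and the same $n$,
\begin{equation}
 \mathbf f=\frac{\mathbf E}{E_z^{\rm flat}},\qquad
 \hat\Phi=\frac{\Phi}{3V_{20}^{\rm flat}},\qquad
 g=\frac{V_{20}}{V_{20}^{\rm flat}}=\tfrac32\hat\Phi_{zz}.
\end{equation}
The flat gate has $\mathbf f=\hat{\mathbf z}$ and $\hat\Phi=Z\equiv\hat{\mathbf z}\hat{\mathbf z}^T-\frac13$.

Let $H$ be the traceless part of the effective Hamiltonian of the $N$-fold level that holds the carriers. We characterize the splitting by its root mean square,
\begin{equation}
 \sigma=(\Tr H^2/N)^{1/2}.
\end{equation}
It vanishes only if the level is degenerate. For fixed hopping and equal $\sigma$ on all sites, it also bounds the root-mean-square change of the band energies, by the Hoffman-Wielandt inequality.\cite{HW}

Traceless symmetric tensors carry the irreducible representation $H_g$ of the icosahedral group. The scalar $f^2$ only shifts the level. Hence
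\begin{equation}\label{eq:H}
 \frac{H}{\sqrt N}=\sigma_1 n\,M_1(\hat\Phi)
 +\sigma_2n^2M_2\!\left(\mathbf f\mathbf f^T-\tfrac13f^2\right),
\end{equation}
where the linear maps $M_1$ and $M_2$ commute with the symmetry operations of the molecule. This form holds with all intermediate states included. By Schur's lemma every invariant bilinear form on $H_g$ is a multiple of $\Tr\,BB'$. We can thus choose $\sigma_1,\sigma_2>0$ such that
\begin{align}
 \Tr[M_a(B)M_a(B')]&=\tfrac32\Tr\,BB',\qquad a=1,2,\nonumber\\
 \Tr[M_1(B)M_2(B')]&=\tfrac32\cos\delta\;\Tr\,BB'.\label{eq:schur}
\end{align}
The right-hand sides are invariant under all rotations, so $\sigma$ does not depend on the orientation of the molecule.

In this language the finding of WKS is that $\delta$ is small. Their coupling constants give $\delta=0$ for electrons in the LUMO and $\delta=0.027$ for holes in the HOMO. Our bounds require only $\cos\delta\ge0$.

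For axial fields, $\mathbf f=f_z\hat{\mathbf z}$ and $\hat\Phi=gZ$, equations (\ref{eq:H}) and (\ref{eq:schur}) give
\begin{equation}\label{eq:axial}
 \sigma=\left|\sigma_1 n\,g+e^{i\delta}\sigma_2n^2f_z^2\right|.
\end{equation}
For general fields we project $H$ on $M_1(Z)$, which has unit norm. The Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:general}
 \sigma\ge\sigma_1n\,g
 +\sigma_2n^2\cos\delta\left(f_z^2-\tfrac12f_\parallel^2\right),
\end{equation}
where $\mathbf f_\parallel$ is the component in the plane of the layer.

\section{Molecules between arbitrary gates}\label{sec:layer}

The molecules occupy the sites $\vR$ of a triangular (111) or square (001) lattice in the plane $z=0$, with spacing $b=10$~\AA\ and cell area $A$. We set $b=1$ in the formulas and write $S_p=\sum_{\vR\ne0}R^{-p}$.

By a \emph{gate at distance $d$} we mean any charge distribution in $|z|\ge d$ that has the sign opposite to $q$ and neutralizes the layer. It comprises all charge outside the molecules, free or bound. To include disorder we require periodicity only with respect to some supercell, which may be arbitrarily large. The shape of the gate is a probability measure $\mu$ on this supercell. A \emph{single} gate lies in $z\ge d$, while a \emph{double} gate may use both sides.

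We call a gate \emph{axial} if it has the period of the lattice and is invariant under rotation about a molecule by $120^\circ$ (triangular) or $90^\circ$ (square). The $l\le2$ fields of such a gate are axial. Flat gates are examples.

For $\vr=(\vp,z)$ define
\begin{equation}
 k_l(\vp,z)=\sum_{\vR}\frac{P_l(z/|\vr-\vR|)}{|\vr-\vR|^{l+1}},
\end{equation}
and the normalized kernels
\begin{equation}
 K_1=\frac{A}{2\pi}\,k_1,\qquad K_2=1+\frac{2}{S_3}\,k_2 .
\end{equation}
We denote the average over molecules by a bar. In this average the sum over the periodic images of a gate charge becomes a sum over the whole lattice. The charged neighbors add $qP_2(0)S_3=-qS_3/2$ to $V_{20}$. The bare fields are therefore
\begin{equation}\label{eq:bare}
 \overline V_{10}^{\,\rm bare}=-\frac{2\pi q}{A}\!\int\! K_1d\mu,\quad
 \overline V_{20}^{\,\rm bare}=-\frac{qS_3}{2}\!\int\! K_2d\mu .
\end{equation}

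For $l\le2$ the response of C$_{60}$ is isotropic, with $\alpha_1=556$~bohr$^3$ and $\alpha_2=44100$~bohr$^5$.\cite{WKS} The self-consistency equations are then linear and translation invariant, so the averaged fields obey the equations of a uniform layer. By the mirror and rotation symmetries of the lattice, the $(10)$ and $(20)$ components couple to no other component with $l=1,2$. This gives
\begin{equation}\label{eq:scr}
 \overline V_{10}=\frac{\overline V_{10}^{\,\rm bare}}{1+\alpha_1S_3},\qquad
 \overline V_{20}=\frac{\overline V_{20}^{\,\rm bare}}{1+\frac94\alpha_2S_5}.
\end{equation}
For a flat gate these expressions agree to 2\% with the values that WKS obtained including higher multipoles. The denominators do not depend on the gate, and for the flat gate both integrals in (\ref{eq:bare}) equal one. Consequently
\begin{equation}\label{eq:means}
 \overline{f_z}=\int K_1\,d\mu,\qquad \overline g=\int K_2\,d\mu .
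\end{equation}

The problem is thus reduced to finding the minima of the kernels. Let $\vt$ be a hollow site, i.e., the center of an elementary triangle or square. In appendix~\ref{app:proof} we prove that for both lattices and all $\vp$
\begin{equation}\label{eq:hollow}
 k_l(\vp,h)\ge k_l(\vt,h),\qquad l=1,2,\quad h\ge1/\sqrt{12}.
\end{equation}
For $l=1$ this follows from the known fact that a lattice sum of Gaussians is smallest at the hollow site, which for the triangular lattice is due to Baernstein.\cite{Baernstein,BFS} For $l=2$ that is not sufficient, because the quadrupole potential is a superposition of Gaussians with weights of both signs.

Both kernels are harmonic for $z>0$ and nonconstant on every plane of constant $z$. Their average over such a plane is one, as is their limit for $z\to\infty$ (see (\ref{eq:fourier})). By the minimum principle, their minimum over $z\ge d$ is attained only at $z=d$. Moreover, $K_2$ is even in $z$ and $K_1$ is odd. For $d\ge1/\sqrt{12}=0.2887$ we conclude that
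\begin{align}
 \overline g&\ge\gamma(d)\equiv K_2(\vt,d)
   &&\text{for every gate},\label{eq:gamma}\\
 \overline{f_z}&\ge\epsilon(d)\equiv K_1(\vt,d)>0
   &&\text{for every single gate}.\label{eq:eps}
\end{align}
Both bounds are attained by the axial gate whose charge sits over the hollow sites at height $d$.

The same argument shows that $\gamma$ is strictly increasing in this range. It has a zero there (appendix~\ref{app:sums}), at
\begin{equation}\label{eq:hstar}
 h^*=\begin{cases}0.291\,b&\text{(111) layer},\\
                  0.317\,b&\text{(001) layer}.\end{cases}
\end{equation}

A gate that does not enter the grooves between the molecules has $d\ge b/2$. According to table~\ref{tab:sums}, at least 69\% of the mean quadrupole field then survives in a (111) layer, and 54\% in a (001) layer.

This conclusion tolerates some overscreening. Suppose that the gate contains a charge $\zeta q$ per molecule, compensated by $-(1+\zeta)q$. The Fourier coefficients of $K_2$ are positive, so its maximum is $K_2(\mathbf 0,d)$, and
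\begin{equation}
 \overline g\ge\gamma(d)-\zeta\,[K_2(\mathbf 0,d)-\gamma(d)].
\end{equation}
At $d=b/2$ this remains positive up to $\zeta=0.56$ for the (111) and $\zeta=0.32$ for the (001) layer.

\begin{table}
\begin{tabular}{c|c|c}
 & triangular & square\\ \hline
 $S_3$ & 11.0342 & 9.0336\\
 $S_5$ & 6.7619 & 5.0903\\
 $Z_3$ & 7.5621 & 5.2036\\
 $Z_5$ & 2.5575 & 1.0772\\
 $Z_7$ & 1.468 & 0.364\\
 $Z_9$ & 0.967 & 0.137\\ \hline
 $\gamma(b/2)$ & 0.689 & 0.538\\
 $\epsilon(b/2)$ & 0.929 & 0.875\\
 $K_2(\mathbf 0,b/2)$ & 1.907 & 2.200
\end{tabular}
\caption{\label{tab:sums}Lattice sums and values of the kernels. The $Z_p$ are defined in appendix~\ref{app:sums}.}
\end{table}

\section{Minimal splitting}\label{sec:min}

We can now combine the two preceding sections. Averaging (\ref{eq:general}) and using (\ref{eq:gamma}), we find for every gate at distance $d\ge b/\sqrt{12}$ and all molecular orientations
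\begin{equation}\label{eq:bound}
 \overline\sigma\ge\sigma_1\gamma(d)\,n+\sigma_2n^2\cos\delta
 \left(\overline{f_z^2}-\tfrac12\overline{f_\parallel^2}\right).
\end{equation}
For single gates we have in addition $\overline{f_z^2}\ge\epsilon(d)^2$.

For axial gates at $d\ge h^*$ we have $g\ge\gamma(d)\ge0$. The cooperation of the two splittings found by WKS therefore holds for all these gates, and (\ref{eq:axial}) increases with both $g$ and $f_z^2$. Among single gates, the charge at $(\vt,d)$ minimizes both quantities at once. Dividing it equally between the points $\pm(\vt,d)$ keeps $g=\gamma(d)$ and makes $f_z=0$. The minima over all axial gates are thus
\begin{align}
 \sigma_{\min}^{\rm single}&=
  \left|\sigma_1\gamma(d)\,n+e^{i\delta}\sigma_2\,\epsilon(d)^2n^2\right|,
  \label{eq:single}\\
 \sigma_{\min}^{\rm double}&=\sigma_1\gamma(d)\,n .\label{eq:double}
\end{align}
By (\ref{eq:bound}), the value (\ref{eq:double}) is also the minimum over all gates, ordered or not, with $\overline{f_\parallel^2}\le2\overline{f_z^2}$. For a gate of fixed shape the reduced fields do not depend on $n$. Hence, with no condition on the lateral fields, $\sigma_1\gamma(d)$ is the smallest possible initial slope of $\overline\sigma(n)$.

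It follows that \emph{a gate for which the splitting vanishes at all fillings exists if and only if $d\le h^*$.} Indeed, for $d>h^*$ the initial slope is positive. For $d\le h^*$ we may place the charge at $\pm(\vt,h^*)$, so that all bare multipoles with $l=1,2$ vanish. The molecules then stay unpolarized and $H=0$. This cancellation involves no molecular parameter. It holds for the HOMO and the LUMO simultaneously, for either sign of $q$, and for any orientational order.

To compare with WKS, we define the doping limit as the filling at which $\sigma$ reaches its value for the flat single gate at $n=2$. Their perturbative splittings for the (001) layer are $(0.052\,n+0.0503\,n^2)$~eV for the LUMO and $(0.119\,n+0.0595\,n^2)$~eV for the HOMO. Thus $r=\sigma_2/\sigma_1$ equals $0.97$ and $0.50$. Rescaling with their screened fields gives $0.94$ and $0.49$ for the (111) layer. Neglecting $\delta$, the limit solves
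\begin{equation}
 g\,n+rf_z^2n^2=2+4r .
\end{equation}

The results are listed in table~\ref{tab:limit}. No axial single gate outside the layer improves much on two carriers. A double gate does, and at $h^*$ the limit disappears. The entries for double gates outside the layer extrapolate the linear quadrupole splitting beyond the range $n\le2$ in which WKS found their perturbative formula accurate. The last line does not depend on this extrapolation.

\begin{table}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{electrons}&\multicolumn{2}{c}{holes}\\
 gate & (111)&(001)&(111)&(001)\\ \hline
 flat single (WKS) & 2&2&2&2\\
 best single, $d=b/2$ & 2.3&2.5&2.4&2.6\\
 flat double & 5.8&5.9&3.9&4.0\\
 best double, $d=b/2$ & all&all&5.7&7.4\\
 best double, $d\le h^*$ & all&all&all&all
\end{tabular}
\caption{\label{tab:limit}Doping limit in carriers per molecule for axial gates. ``All'' means that the limit is not reached within the band (6 electrons or 10 holes).}
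\end{table}

There is room for ions at the height $h^*$. The distance to the nearest molecular centers is $6.5$~\AA\ in the (111) and $7.7$~\AA\ in the (001) layer, compared to $6.1$~\AA\ for the tetrahedral site of the fcc crystal. Two monovalent ions per molecule at $\pm(\vt,h^*)$ realize $n=2$. Half filling of the LUMO is realized in the (001) layer by three ions, at $(\vt,0)$ and $(\vt,\pm h)$. Since $K_2(\vt,0)=2-2\sqrt2$, cancellation requires $K_2(\vt,h)=\sqrt2-1$, or $h=0.449\,b$. Both arrangements are inversion symmetric. Their leading multipole is therefore $l=4$, as at a cubic site in the bulk.

\section{Higher multipoles}\label{sec:higher}

Charges close to the molecules also generate multipoles with $l>2$. We first consider their effect on the lower bound. To first order, and for given screened fields, $H$ is a sum of terms $H_l$. Under a rotation of the molecule, $H_l$ depends linearly on the Wigner matrix of rank $l$. By the orthogonality of these matrices, $\Tr H_lH_{l'}$ averages to zero over orientations for $l\ne l'$. The direct coupling to higher multipoles can thus only increase the orientational average of $\sigma^2$.

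The higher multipoles also change $V_{20}$ through the polarization of the neighbors. To estimate this effect we add the $(40)$ component to (\ref{eq:scr}) for the triangular lattice. The couplings are $\beta_{24}=-\frac{75}{16}S_7=-29.0$ and $\beta_{44}=\frac{1225}{64}S_9=116$, and the averaged response of WKS is $\alpha_4=8.7\times10^{-4}\,b^9$. Eliminating $V_{40}$ gives
\begin{equation}
 V_{20}\propto V_{20}^{\rm bare}
 -\frac{\beta_{24}\alpha_4}{1+\beta_{44}\alpha_4}V_{40}^{\rm bare}
 =V_{20}^{\rm bare}+0.023\,V_{40}^{\rm bare}.
\end{equation}
For the hollow-site gate this changes $\gamma(b/2)$ from $0.69$ to $0.66$, and $h^*$ from $0.291\,b$ to $0.298\,b$.

The cancellation, on the other hand, can be carried to higher order. Consider the (111) layer and the three kinds of sites in table~\ref{tab:sites}. They are interstitial positions of the fcc crystal, so none is closer than $6.1$~\AA\ to a molecular center. For each kind we distribute the charge equally over both sides of the layer and, for the hollow sites, over both hollows of the unit cell. The symmetry is then $D_{6h}$, which allows only even $l$ and $m$ divisible by six. The only components with $1\le l\le5$ are
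\begin{equation}
 \frac{V_{20}^{\rm bare}}{q}=-\frac{S_3}{2}-k_2,\qquad
 \frac{V_{40}^{\rm bare}}{q}=\frac{3S_5}{8}-k_4 .
\end{equation}

Three vectors in a plane add to zero when each is weighted by the determinant of the other two, taken in cyclic order. For the rows of table~\ref{tab:sites} these determinants are $88.4$, $9.2$, and $24.9$. They are all positive, so after normalization they define a gate. \emph{For this gate all bare multipoles with $1\le l\le5$ vanish at every filling.} This statement is independent of the molecular response, and any remaining splitting is driven by $l\ge6$.

The nearest shells of charges give magnitudes of about $0.02$ and $0.035$ for the two $l=6$ components, in the units $q/(7\,\mathrm{bohr})^{l+1}$ of WKS. The bare $l=1$ and $l=2$ components of the flat gate are $0.996$ and $0.280$ in these units.

\begin{table}
\begin{tabular}{l|c|r|r|c}
 site & $|z|$ & $V_{20}^{\rm bare}/q$ & $V_{40}^{\rm bare}/q$ & weight\\ \hline
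 hollow & $1/\sqrt{24}$ & $2.390$ & $1.40$ & 0.722\\
 hollow & $2/\sqrt{24}$ & $-2.533$ & $8.94$ & 0.075\\
 on top & $3/\sqrt{24}$ & $-7.550$ & $-8.26$ & 0.203
\end{tabular}
\caption{\label{tab:sites}Bare multipoles in a (111) layer ($b=1$) with all counter-charge on one kind of site, and the weights that cancel both components.}
\end{table}

\section{Conclusions}\label{sec:concl}

We have determined how far the choice of gate can reduce the Stark splitting in a charged C$_{60}$ monolayer. Within the two-multipole model the answer is governed by a single length, $h^*\approx3$~\AA. If the counter-charge stays farther than this from the molecular plane, the mean quadrupole field keeps the sign found by WKS for every arrangement, and the best axial gates give (\ref{eq:single}) and (\ref{eq:double}). If it can come as close as $h^*$ from both sides, the splitting can be removed at all fillings.

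Several limitations remain. At a given finite filling we have not excluded that gates with predominantly lateral fields do better than (\ref{eq:double}). The effect of $l>2$ on the lower bound has only been estimated. The counter-charge was prescribed, and we have not shown that real ions settle at the optimal positions. In particular, the weights of table~\ref{tab:sites} describe an idealized distribution. As in Ref.~\onlinecite{WKS}, the Jahn-Teller effect, the anisotropy of the carrier density, and correlations are not included. The layer may thus still be insulating at integer filling.\cite{KGWS}

With these reservations, the limit of two carriers per molecule is close to the best that an axial single gate outside the layer can achieve, but it is not a limit on the electrostatic doping of C$_{60}$.

\appendix

\section{Minimum of the kernels}\label{app:proof}

Here we prove (\ref{eq:hollow}). Let $\Theta_t(\vp)=\sum_{\vR}e^{-t|\vp-\vR|^2}$. Put $\kappa=1$ for the triangular and $\kappa=2$ for the square lattice. The squared distance from $\vt$ to the nearest sites is then $s_0=(\kappa+1)/6$. We show below that for every $\vp$
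\begin{equation}\label{eq:F}
 F(t)=t^{-\kappa}e^{s_0t}\left[\Theta_t(\vp)-\Theta_t(\vt)\right]
\end{equation}
is a nondecreasing function of $t>0$. Poisson summation gives $F(0^+)=0$, so that also $F\ge0$.

Assume this for the moment, and let $\Delta k_l=k_l(\vp,h)-k_l(\vt,h)$ and $w=h^2+s_0$. Differentiating $1/r=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-tr^2}dt$ with respect to $z$ and summing over the lattice, we obtain
\begin{align}
 \sqrt\pi\,\Delta k_1&=2h\int_0^\infty t^{\kappa+1/2}e^{-wt}F(t)\,dt\ \ge0,\\
 \sqrt\pi\,\Delta k_2&=\int_0^\infty(2th^2-1)\,t^{\kappa+1/2}e^{-wt}F(t)\,dt .
\end{align}
The last weight changes sign once, from negative to positive, at $t_0=1/(2h^2)$. Replacing $F(t)$ by $F(t_0)$ can therefore only lower the integral:
\begin{equation}
 \sqrt\pi\,\Delta k_2\ge F(t_0)\,
 \frac{(\kappa+1)\Gamma(\kappa+\frac32)}{w^{\kappa+5/2}}
 \left(2h^2-\tfrac16\right).
\end{equation}
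This is nonnegative for $h^2\ge1/12$, as claimed. It remains to prove that $F$ is nondecreasing.

\subsection{Square lattice}

Here $\Theta_t=\vartheta(x)\vartheta(y)$ with $\vartheta(x)=\sum_je^{-t(x-j)^2}$. Let $p=e^{-\pi^2/t}$. Poisson summation and Jacobi's triple product give
\[
 \frac{\vartheta(x)}{\vartheta(\frac12)}=\prod_{i\ge1}(1+a_i\cos^2\pi x),
 \quad a_i=\frac{4p^{2i-1}}{(1-p^{2i-1})^2}.
\]
Each $a_i$ increases with $t$. Let $c_j$ be the elementary symmetric functions of the $a_i$, with $c_0=1$. Then
\begin{equation}\label{eq:Fsq}
 F=J(t)\sum_{(j,k)\ne(0,0)}\frac{c_jc_k}{c_1}\cos^{2j}\!\pi x\,\cos^{2k}\!\pi y,
\end{equation}
where
\[
 J=t^{-2}e^{t/2}\vartheta(\tfrac12)^2c_1
  =\frac{e^{t/2}\vartheta(\frac12)\vartheta''(\frac12)}{2\pi^2t^2}.
\]
For $j\ge1$ we have $\partial(c_j/c_1)/\partial a_i=(\tilde c_{j-1}\tilde c_1-\tilde c_j)/c_1^2\ge0$, where the tilde means that $a_i$ is omitted. Every term of the sum in (\ref{eq:Fsq}) is thus nonnegative and nondecreasing, and we only need $J'>0$.

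For $t\le4$ we have $p<0.085$ and
\[
 J\propto t^{-3}e^{t/2}p\,(1-2p+2p^4-\dots)(1-4p^3+9p^8-\dots).
\]
The logarithmic derivatives of the two brackets with respect to $\ln p$ are at least $-2p/(1-2p)>-0.21$ and $-12p^3/(1-4p^3)>-0.01$. Hence
\[
 J'/J\ge\tfrac12-3/t+0.78\,\pi^2/t^2 ,
\]
which is positive because its discriminant is negative.

For $t\ge4$ we use the real-space form $J\propto PQ$, with
\[
 P=\sum_{j\ge0}e^{-j(j+1)t},\quad
 Q=\sum_{j\ge0}\Big[(2j+1)^2-\frac2t\Big]e^{-j(j+1)t}.
\]
In this range $P'/P\ge-3e^{-2t}$, $0<Q<1$, and $Q'\ge2/t^2-19e^{-2t}>0$. Therefore $J'/J\ge2/t^2-22e^{-2t}>0$.

\subsection{Triangular lattice, $t\le9$}

The nonzero reciprocal vectors have $G^2=4\lambda\nu$, where $\lambda=4\pi^2/3$ and $\nu=1,3,4,7,\dots$. We group them into hexagons, the orbits under rotation by $60^\circ$. The sum of $\cos\vG\cdot\vp$ over a hexagon is $C_{\vG}=2\sum_{j=1}^3\cos\phi_j$. The phases $\phi_j$ belong to three vectors at $120^\circ$ and add to zero. Poisson summation gives
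\begin{equation}\label{eq:Fprime}
 F'=\frac{\pi e^{t/3}}{3At^4}\sum_{\rm hexagons}
 B_\nu\left[C_{\vG}(\vp)-C_{\vG}(\vt)\right],
\end{equation}
with $B_\nu=(t^2-6t+3\lambda\nu)\,e^{-\lambda\nu/t}>0$.

Let $T\vG$ be the difference between $\vG$ and its rotation by $120^\circ$. The map $T$ triples $\nu$ and replaces $\phi_j$ by $\phi_j-\phi_{j+1}$. Its image is the sublattice of index three on which $e^{i\vG\cdot\vt}=1$. The hexagons therefore fall into disjoint chains $\vG,T\vG,T^2\vG,\dots$, with $\vG$ outside this sublattice. At $\vt$ the first member of a chain has $C=-3$ and all others have $C=6$.

Put $z_j=e^{i(\phi_j-\phi_{j+1})/3}$ and $U=z_1+z_2+z_3$. Since $z_1z_2z_3=1$, we have $\sum z_j^3=U^3-3|U|^2+3$, and so
\[
 C_{\vG}+3=|U|^2,\qquad 6-C_{T\vG}=6|U|^2-2\,\mathrm{Re}\,U^3 .
\]
Furthermore, for any complex $a$,
\[
 6-C_{T\vG}=\sum_{i<j}|e^{i\phi_i}-e^{i\phi_j}|^2\le3\sum_j|e^{i\phi_j}-a|^2 .
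\]
The choices $a=0$ and $a=1$ give, for every hexagon,
\begin{equation}\label{eq:chain}
 6-C_{T\vG}\le9,\qquad 6-C_{T\vG}\le3\,(6-C_{\vG}).
\end{equation}
It follows that $6-C_{T\vG}\le8.2\,|U|^2$. For $|U|^2\ge9/8$ this is implied by the first inequality, and otherwise by $6+2|U|<8.2$. Using the second inequality for the later members, a chain contributes to the sum in (\ref{eq:Fprime}) at least
\begin{equation}\label{eq:chainsum}
 |U|^2\left[B_\nu-8.2\,(B_{3\nu}+3B_{9\nu}+9B_{27\nu}+\dots)\right].
\end{equation}

For $t\le9$ the logarithmic derivative of $B_3/B_1$ is at least $2\lambda/81-(3\lambda-9)^{-1/2}>0$. This ratio is thus bounded by its value at $t=9$, which is below $0.118$. For $\nu\ge3$ we have $B_{3\nu}/B_\nu\le4e^{-2\lambda\nu/9}<0.001$. The bracket in (\ref{eq:chainsum}) is therefore at least $B_\nu(1-8.2\times0.118/0.997)>0$, and $F'\ge0$.

\subsection{Triangular lattice, $t\ge9$}

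For each site let $s=|\vp-\vR|^2$ and $y_{\vR}(\vp)=t(s-\frac13)$. With $\chi(y)=(1+y)e^{-y}$,
\begin{equation}\label{eq:real}
 t^2F'=\sum_{\vR}\left[\chi(y_{\vR}(\vt))-\chi(y_{\vR}(\vp))\right].
\end{equation}
By symmetry we may take $\vp$ in the triangle with corners $\mathbf 0$, $(\frac12,0)$, and $\vt=(\frac12,1/\sqrt{12})$. Put $\xi=|\vp-\vt|$ and $\eta=\frac13-\rho^2$. The triangle has an angle of $60^\circ$ at $\vt$ and lies in the disk whose diameter joins $\mathbf 0$ and $\vt$. Hence
\begin{equation}\label{eq:eta}
 \eta\ge\xi\,(1/\sqrt3-\xi),\qquad \eta\ge\xi^2 .
\end{equation}

Since $\chi\le\chi(0)=1$, each of the three sites nearest to $\vt$ makes a nonnegative contribution to (\ref{eq:real}). Of these we keep only the origin. Writing $L$ for the sum of $\chi$ over all sites other than these three, we have
\begin{equation}\label{eq:gainloss}
 t^2F'\ge[1-\chi(-t\eta)]-[L(\vp)-L(\vt)].
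\end{equation}

Let first $\xi\le0.15$. Then $\eta\ge0.427\,\xi$, and the first bracket is at least $(t\eta)^2/2\ge0.09\,t^2\xi^2$. The gradient of $L$ vanishes at $\vt$ by threefold symmetry. The second derivative of each term of $L$ in any direction is at most $4t^2s(y-1)e^{-y}$, and $s(y-1)e^{-y}$ decreases with both $s\ge1$ and $t\ge9$. On the segment from $\vt$ to $\vp$, the three sites of the second shell around $\vt$ have $s>1$. The remaining ones have $s>1.89$ and contribute less than $0.001$ in total. Thus $\sum s(y-1)e^{-y}<15e^{-6}+0.001<0.04$. By Taylor's theorem the second bracket is at most $0.08\,t^2\xi^2$, so $F'\ge0$.

Let now $\xi\ge0.15$. Then (\ref{eq:eta}) gives $\eta\ge0.064$, and the first bracket is at least $1-\chi(-0.576)>0.24$. Among the sites in $L$, the neighbor $(\frac12,-\frac{\sqrt3}{2})$ of the origin has $s\ge\frac34$, and the other three neighbors have $s\ge1$. All further sites have $s\ge(R-1/\sqrt3)^2\ge\frac43$ and contribute less than $0.01$ in total. Hence
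\[
 L(\vp)\le\chi(3.75)+3\chi(6)+0.01<0.18 .
\]
Since $L(\vt)>0$, we again find $F'\ge0$. This completes the proof.

\section{Evaluation of the lattice sums}\label{app:sums}

For $h>0$ and $l\ge1$, the standard plane-wise Fourier expansion\cite{LJD} reads
\begin{equation}\label{eq:fourier}
 k_l(\vp,h)=\frac{2\pi}{A\,l!}\sum_{\vG}G^{l-1}e^{-Gh}\cos\vG\cdot\vp ,
\end{equation}
where $\vG=0$ contributes only for $l=1$. It converges rapidly for $h\ge1/2$. It gives the last three lines of table~\ref{tab:sums} and the last line of table~\ref{tab:sites}.

For smaller heights over a hollow site we separate the $N_0$ nearest molecules ($N_0=3$ or $4$) and expand the rest in $h$:
\begin{align}
 k_2(\vt,h)={}&\frac{N_0\,(2h^2-s_0)}{2\,(h^2+s_0)^{5/2}}
 -\frac12Z_3+\frac94Z_5h^2\nonumber\\
 &-\frac{75}{16}Z_7h^4+\frac{245}{32}Z_9h^6-\dots\label{eq:series}
\end{align}
The next even kernel follows from $k_4=\frac1{12}\partial_h^2k_2$. Here $Z_p$ is the sum of $|\vR-\vt|^{-p}$ over all but the nearest sites. The molecules and the hollow sites together form a lattice similar to the original one, scaled by $1/\sqrt3$ or $1/\sqrt2$. Therefore
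\[
 Z_p=\begin{cases}
 \frac12(3^{p/2}-1)S_p-3\cdot3^{p/2}&\text{triangular},\\[2pt]
 (2^{p/2}-1)S_p-4\cdot2^{p/2}&\text{square}.
 \end{cases}
\]

For $h\le0.32$ the power series in (\ref{eq:series}) alternates with decreasing terms, and the first omitted term is below $10^{-3}$. For the triangular lattice it gives
\[
 \gamma(0.29)=-0.004,\qquad\gamma(0.30)=0.042,
\]
and for the square lattice
\[
 \gamma(0.31)=-0.025,\qquad\gamma(0.32)=0.011 .
\]
Both zeros thus lie above $1/\sqrt{12}$, in the range covered by (\ref{eq:hollow}). Interpolation yields the values (\ref{eq:hstar}).

\end{document}
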